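\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}

\begin{document}

\title[Corners in the $p$-Laplacian obstacle problem]{On corners and nondegeneracy\\ in the $p$-Laplacian obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Obstacle problem; $p$-Laplacian; free boundary; hodograph transform.}
\subjclass[2020]{35R35, 35J92}

\begin{abstract}
Figalli, Krummel, and Ros-Oton proved that, for $p\neq2$, the problem $\min\{-\Delta_pu,\,u-\varphi\}=0$ with $\varphi=-|x|^2$ has a $2$-homogeneous solution in the plane whose free boundary forms a corner, and they determined the angle.

We give a short proof of this theorem, using the gradient of the solution as the independent variable.
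The solution is then given by a one-line formula, the equation is checked by inverting a $2\times2$ matrix, and the angle is read off from the formula.
There is no differential equation to integrate and no period to compute.

We also give a short proof of their nondegeneracy theorem, with an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the obstacle problem
\begin{equation}\label{obst}
\min\bigl\{-\Delta_p u,\,u-\varphi\bigr\}=0\qquad\textrm{in}\quad \Omega\subset\R^n,
\end{equation}
where $1<p<\infty$ and $\Delta_pu={\rm div}\bigl(|\nabla u|^{p-2}\nabla u\bigr)$.
As usual, a solution is a continuous function $u\in W^{1,p}_{\rm loc}(\Omega)$ such that $u\geq\varphi$ and, in the sense of distributions, $\Delta_pu\leq0$ in $\Omega$ and $\Delta_pu=0$ in $\{u>\varphi\}$.

For $C^{1,1}$ obstacles, Andersson, Lindgren, and Shahgholian~\cite{ALS15} showed that $u-\varphi$ grows at most quadratically away from the free boundary $\partial\{u>\varphi\}$, just as it does for the Laplacian.
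The geometry of the free boundary, on the other hand, can be quite different from the one described by the classical theory~\cite{Caf98}.
The difference appears at critical points of the obstacle, where the equation is not uniformly elliptic, and it was discovered by Figalli, Krummel, and Ros-Oton~\cite{FKR17}.
Our main purpose is to give a short and self-contained proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{FKR17}}]\label{corner}
Assume that $1<p<\infty$ and $p\neq2$.
Then problem \eqref{obst}, with $\Omega=\R^2$ and $\varphi(x)=-|x|^2$, has a $2$-homogeneous solution $u$ for which $\{u>\varphi\}$ is a sector of opening
\[\theta_0=2\pi\left(1-\sqrt{\frac{p-1}{2p}}\right)\neq\pi.\]
Thus, the origin is a corner point of the free boundary.
\end{thm}

The proof in~\cite{FKR17}, which is the only one we know of, starts from the nonlinear second order ODE for the angular profile of $u$.
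This is turned into a first order system and written in polar coordinates in the phase plane.
One then shows that the phase is monotone, that the orbit closes up, and that the period, given by a trigonometric integral, equals $\theta_0$.

Here we simply write the solution down.
In complex notation, and with $\omega=\sqrt{2p/(p-1)}$, it is given in the set $\{u>\varphi\}$ by
\begin{equation}\label{formula}
x=\rho\,e^{-it}\Bigl(\cos\omega t+\frac{i\omega}{2}\sin\omega t\Bigr),\qquad u=-\rho^2\cos\omega t,
\end{equation}
for $\rho>0$ and $0<t<2\pi/\omega$.
The bracket makes one full turn while $e^{-it}$ turns back by $2\pi/\omega$, and this is why $\theta_0=2\pi-2\pi/\omega$.
Checking that \eqref{formula} works requires only the chain rule and the divergence theorem.

\begin{rem}
Neither the $p$-harmonic function \eqref{formula} nor the change of variables behind it is new.
Homogeneous $p$-harmonic functions in the plane were found by Krol'~\cite{Kro73} and Aronsson~\cite{Aro86} by integrating the profile equation.
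Our parameters $(\rho,t)$ are essentially polar coordinates for $\nabla u$.
This is the classical hodograph method, developed for the $p$-Laplacian in~\cite{Aro89,IM89}.
The closest formulas we know are those of Tkachev~\cite{Tka06}, who computes the period of the profile for a general degree of homogeneity and then derives parametrizations of the type \eqref{formula} for entire solutions.
Our observation is that, if one starts from the parametrization, then the profile equation is never needed and all the conditions in \eqref{obst} can be seen at once.
\end{rem}

The second result of~\cite{FKR17} is a quadratic lower bound for $u-\varphi$, valid also at critical points of $\varphi$.
It is independent of Theorem~\ref{corner}, and we give a short proof of it as well.

\begin{thm}[{\cite[Theorem 1.5]{FKR17}}]\label{nondeg}
Assume that $1<p<\infty$ and that $\varphi\in C^2(B_1)$ satisfies
\begin{equation}\label{concave}
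|\nabla\varphi|^{2-p}\Delta_p\varphi\leq-c_0<0\qquad\textrm{in}\quad\{\nabla\varphi\neq0\}.
\end{equation}
If $u$ solves \eqref{obst} in $B_1$ and $x_0\in\partial\{u>\varphi\}\cap B_{1/2}$, then
\[\sup_{B_r(x_0)}(u-\varphi)\geq c_1r^2\qquad\textrm{for all}\quad r\in(0,1/2).\]
Here $c_1>0$ depends only on $n$, $p$, $c_0$, and the modulus of continuity of $D^2\varphi$.
\end{thm}

As in~\cite{Caf98,ALS15,FKR17}, we compare $u$ with $\varphi+\frac\varepsilon2|x-y|^2$.
The difficulty is to show that this function is a supersolution, because its gradient need not point in nearly the same direction as $\nabla\varphi$.
In~\cite{FKR17} this is done through a case analysis on the eigenvalues of $D^2\varphi$, with $-\varepsilon$ chosen in a spectral gap.
We look instead at an extremum of $\varphi$ on a small sphere, which gives the barrier around all points at once and requires no covering argument.
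The rectifiability statement in~\cite{FKR17} is a separate result, deduced there from the uniformly elliptic theory and the implicit function theorem, and we do not revisit it.

Let us mention that gradient variables have recently been used by Petrosyan~\cite{Pet26} and Enache~\cite{Ena26} to classify homogeneous solutions of $\Delta_pu=1$ in the plane.
The first of these works also treats the obstacle-type problem $\Delta_pu=\chi_{\{u>0\}}$.
For $p\neq2$ that problem is not equivalent to \eqref{obst}, and its homogeneous solutions have degree $p/(p-1)$.

Section~\ref{sec:corner} contains the proof of Theorem~\ref{corner}, and Section~\ref{sec:nondeg} that of Theorem~\ref{nondeg}.

\section{Homogeneous solutions with a corner}
\label{sec:corner}

Throughout this section $\varphi(x)=-|x|^2$, and $\R^2$ is identified with $\mathbb C$.

\begin{proof}[Proof of Theorem \ref{corner}]
Set
\[\omega=\sqrt{\frac{2p}{p-1}},\qquad T=\frac{2\pi}{\omega},\qquad a(t)=\cos\omega t,\qquad b(t)=\frac\omega2\sin\omega t,\]
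so that $a'=-2b$ and $b'=\frac{p}{p-1}\,a$.
Note that $\omega^2>2$, that $\theta_0=2\pi-T\in(0,2\pi)$, and that $\theta_0=\pi$ only when $p=2$.
Let $S=\{re^{i\theta}:r>0,\ 0<\theta<\theta_0\}$.

\vspace{2mm}

\noindent\emph{Step 1: the definition of $u$.}
We use the orthonormal frame $\xi=e^{-it}$, $\eta=ie^{-it}$, for which $\xi'=-\eta$ and $\eta'=\xi$.
For $\rho>0$ and $0\leq t\leq T$, let
\[X(\rho,t)=\rho\,e^{-it}(a+ib)=\rho\,(a\,\xi+b\,\eta).\]
In this frame, the vectors $X_\rho$ and $X_t/\rho$ are the columns of the matrix
\[M=\begin{pmatrix}a&-b\\ b&\frac{a}{p-1}\end{pmatrix},\qquad \det M=\frac{a^2}{p-1}+b^2>0.\]
Since $X=\rho X_\rho$, this gives $\partial_t\arg X=\det M/(a^2+b^2)>0$.
As $t$ runs from $0$ to $T$, the point $a+ib$ goes once counterclockwise around an ellipse centered at the origin, so $\arg X$ increases from $0$ to $2\pi-T=\theta_0$.
Hence $X$ is a diffeomorphism from $(0,\infty)\times[0,T]$ onto $\overline S\setminus\{0\}$, and we can define a $2$-homogeneous function $u$ by
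\[u(X(\rho,t))=-\rho^2a(t)\quad\textrm{in }\ \overline S\setminus\{0\},\qquad u=\varphi\quad\textrm{elsewhere}.\]

\vspace{2mm}

\noindent\emph{Step 2: the equation.}
Differentiating the definition, we get $\nabla u\cdot X_\rho=-2\rho a$ and $\nabla u\cdot X_t/\rho=2\rho b$.
In view of the first row of $M$, this means that
\[\nabla u=-2\rho\,\xi.\]
Differentiating again, we get $D^2u\,X_\rho=-2\xi$ and $D^2u\,X_t/\rho=2\eta$.
Thus, in the frame $(\xi,\eta)$,
\[D^2u=\begin{pmatrix}-2&0\\0&2\end{pmatrix}M^{-1}=\frac{2}{\det M}\begin{pmatrix}-\frac{a}{p-1}&-b\\-b&a\end{pmatrix}.\]
Since $\nabla u$ is a nonzero multiple of $\xi$, it follows that
\[\Delta_pu=|\nabla u|^{p-2}\bigl((p-1)\,u_{\xi\xi}+u_{\eta\eta}\bigr)=0\qquad\textrm{in}\quad S.\]

\vspace{2mm}

\noindent\emph{Step 3: the obstacle.}
From $\omega^2>2$ we have $b^2\geq\frac12(1-a^2)$, and so
\[u-\varphi=\rho^2\bigl(a^2+b^2-a\bigr)\geq\frac{\rho^2}{2}\,(1-a)^2>0\qquad\textrm{for}\quad 0<t<T.\]
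For $t=0$ and $t=T$ we have $(a,b)=(1,0)$ and $X=\rho\,\xi$, whence $u=-\rho^2=\varphi$ and $\nabla u=-2X=\nabla\varphi$.
Therefore $u\geq\varphi$, $\{u>\varphi\}=S$, and $u\in C^1(\R^2)$, the regularity at the origin being a consequence of homogeneity.

Finally, we integrate the continuous field $|\nabla u|^{p-2}\nabla u$ by parts against a test function, in $S\setminus B_r$ and in $\R^2\setminus(S\cup B_r)$.
The boundary terms on the two rays cancel, and those on $\partial B_r$ are $O(r^p)$.
Letting $r\to0$, we obtain
\[\Delta_pu=(\Delta_p\varphi)\,\chi_{\R^2\setminus S}=-2^{p-1}p\,|x|^{p-2}\,\chi_{\R^2\setminus S}\leq0\]
in the sense of distributions in $\R^2$.
Hence $u$ solves \eqref{obst}.
\end{proof}

\begin{rem}
Although the proof does not need it, here is how one finds \eqref{formula}.
If $u$ is $p$-harmonic and $\nabla u=-2\rho e^{-it}$ is taken as the new variable, then the Legendre transform $w=x\cdot\nabla u-u$ solves the linear equation
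\[w_{\rho\rho}+(p-1)\Bigl(\frac{w_\rho}{\rho}+\frac{w_{tt}}{\rho^2}\Bigr)=0.\]
When $u$ is $2$-homogeneous we have $w=u=-\rho^2a(t)$ for some function $a$, and the equation reduces to $a''+\omega^2a=0$.
The point $x$ is recovered as the gradient of $w$.
\end{rem}

\begin{rem}
Step 3 applies equally to several rotated copies of $u$ placed in disjoint sectors, and this yields the other homogeneous solutions described in~\cite{FKR17}.
For instance, if $p=9$ then $\omega=3/2$ and $\theta_0=2\pi/3$.
Three sectors fill the plane, and with $t=2s$ we get the entire $9$-harmonic function
\[u\Bigl(\frac\rho8\bigl(7e^{is}+e^{-5is}\bigr)\Bigr)=-\rho^2\cos3s,\]
which belongs to the family of algebraic solutions studied in~\cite{Tka06}.
\end{rem}

\section{Nondegeneracy at the free boundary}
\label{sec:nondeg}

We now turn to Theorem~\ref{nondeg}.
We use two standard facts about continuous functions in $W^{1,p}_{\rm loc}$, for which we refer to~\cite[Chapter 7]{HKM93}.
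The first is the comparison principle: if $\Delta_pv\leq0=\Delta_pu$ in a bounded open set $D$, with $u,v\in C(\overline D)$ and $u\leq v$ on $\partial D$, then $u\leq v$ in $D$.
The second is the strong minimum principle: if $\Delta_pu\leq0$ in an open ball and $u$ attains its infimum there, then $u$ is constant.

For a unit vector $e$ we write
\[L_ew=\Delta w+(p-2)\,w_{ee},\qquad m=n+p-2.\]
Thus $|\nabla w|^{2-p}\Delta_pw=L_ew$ wherever $\nabla w$ is a nonzero multiple of $e$.
In an orthonormal basis starting with $e$ we have $L_ew=(p-1)w_{11}+w_{22}+\dots+w_{nn}$, so that $|L_ew|\leq m|D^2w|$, where $|\cdot|$ is the operator norm.

We first extend \eqref{concave} to the critical points of $\varphi$.
The connectedness argument and the idea of approaching such a point along eigenvectors are taken from~\cite[Section 3]{FKR17}.

\begin{lem}\label{lem:critical}
Assume that $\varphi\in C^2(B_1)$ is not constant and satisfies \eqref{concave}.
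If $z\in B_1$, $|e|=1$, and $\nabla\varphi(z)\in\R e$, then $L_e\varphi(z)\leq-c_0/p$.
\end{lem}

\begin{proof}
By \eqref{concave}, we only have to consider the case $\nabla\varphi(z)=0$.
The continuous function $|D^2\varphi|$ is at least $c_0/m$ on the closure of the nonempty set $\{\nabla\varphi\neq0\}$, and is zero off this closure.
Since $B_1$ is connected, it never vanishes.

Let $\lambda_1,\dots,\lambda_k$, with $k\geq1$, be the nonzero eigenvalues of $D^2\varphi(z)$, and let $e_1,\dots,e_k$ be corresponding unit eigenvectors.
Since $\nabla\varphi(z+se_j)=s\lambda_je_j+o(s)$, applying \eqref{concave} at $z+se_j$ and letting $s\to0$ gives
\[\Delta\varphi(z)+(p-2)\lambda_j\leq-c_0\qquad\textrm{for}\quad j=1,\dots,k.\]
The sum of these inequalities is $(k+p-2)\Delta\varphi(z)\leq-kc_0$.
As $0<k+p-2\leq kp$, we get $\Delta\varphi(z)\leq-c_0/p$.
Hence $\Delta\varphi(z)+(p-2)\lambda\leq-c_0/p$ for every eigenvalue $\lambda$, zero or not, and it remains to note that $\varphi_{ee}(z)$ is a convex combination of the eigenvalues.
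\end{proof}

Next we construct the barrier.
Let
\[\varepsilon=\frac{c_0}{p\,(2n+8p)},\]
and fix $\delta\in(0,1/8)$ such that
\begin{equation}\label{delta}
|D^2\varphi(x)-D^2\varphi(z)|\leq\varepsilon\qquad\textrm{for all}\quad x,z\in B_{3/4}\ \textrm{ with }\ |x-z|\leq\delta.
\end{equation}
The use of extrema on spheres in the following proof is suggested by the asymptotic mean value formula of Manfredi, Parviainen, and Rossi~\cite{MPR10}.

\begin{lem}\label{lem:barrier}
Let $\varphi$ be as in Lemma~\ref{lem:critical}, and let $y\in B_{1/2}$.
Then the function $v(x)=\varphi(x)+\frac\varepsilon2|x-y|^2$ satisfies $\Delta_pv\leq0$ in $B_\delta(y)$, in the sense of distributions.
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{pointwise}
L_ev(x)\leq-4\varepsilon\qquad\textrm{whenever}\quad x\in\overline{B_\delta(y)},\quad |e|=1,\quad\nabla v(x)\in\R e.
\end{equation}
Write $\nabla v(x)=se$.
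Replacing $e$ by $-e$ if necessary, we can assume that $(p-2)s\geq0$.
Since $|\nabla\varphi(x)-se|\leq\varepsilon\delta$, Taylor's formula and \eqref{delta} give, for every unit vector $\nu$,
\begin{equation}\label{taylor}
\Bigl|\varphi(x+\delta\nu)-\varphi(x)-\delta s\,e\cdot\nu-\frac{\delta^2}{2}\varphi_{\nu\nu}(x)\Bigr|\leq\frac32\,\varepsilon\delta^2.
\end{equation}
Let $z=x+\delta\nu$ be a maximum point of $\varphi$ on $\partial B_\delta(x)$ if $p\geq2$, and a minimum point if $p<2$.
Using \eqref{taylor} for $\nu$ and for $e$, together with $(p-2)s\,(e\cdot\nu-1)\leq0$, we find
\[0\leq\frac{2(p-2)}{\delta^2}\bigl(\varphi(z)-\varphi(x+\delta e)\bigr)\leq L_\nu\varphi(x)-L_e\varphi(x)+6p\,\varepsilon.\]
On the other hand, $\nabla\varphi(z)\in\R\nu$ by extremality, so $L_\nu\varphi(x)\leq-c_0/p+m\varepsilon$ by Lemma~\ref{lem:critical} and \eqref{delta}.
Therefore
\[L_ev(x)=L_e\varphi(x)+m\varepsilon\leq-\frac{c_0}{p}+(2m+6p)\,\varepsilon=-4\varepsilon,\]
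as claimed.

To pass to distributions, we regularize the operator.
For $\tau>0$, \eqref{pointwise} gives
\[{\rm div}\Bigl(\bigl(|\nabla v|^2+\tau\bigr)^{\frac{p-2}{2}}\nabla v\Bigr)\leq\bigl(|\nabla v|^2+\tau\bigr)^{\frac{p-4}{2}}\bigl(\tau\Delta v-4\varepsilon|\nabla v|^2\bigr).\]
At a critical point of $v$ we have $\Delta v<0$, as one sees by summing \eqref{pointwise} over an orthonormal basis.
Thus $|\nabla v|$ has a positive lower bound on the compact set $\overline{B_\delta(y)}\cap\{\Delta v\geq0\}$, and the right-hand side is nonpositive in $B_\delta(y)$ for all small $\tau$.
The lemma follows by letting $\tau\to0$.
\end{proof}

With the barrier at hand, the classical argument applies.

\begin{proof}[Proof of Theorem \ref{nondeg}]
If $\varphi$ were constant, then $u$ would attain its infimum at $x_0$, and so $u\equiv\varphi$ and there would be no free boundary.
Hence Lemma~\ref{lem:barrier} applies.

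Let $y\in\{u>\varphi\}\cap B_{1/2}$ and $0<r\leq\delta$, and let $v$ be as in that lemma.
Suppose that $u<v$ on $\partial B_r(y)$.
Then the open set $D=\{u>v\}\cap B_r(y)$ contains $y$, is contained in $\{u>\varphi\}$, and satisfies $u=v$ on $\partial D$.
This contradicts the comparison principle.
Consequently,
\[\max_{\partial B_r(y)}(u-\varphi)\geq\frac\varepsilon2\,r^2.\]
Letting $y\to x_0$, and using that the supremum over $B_r(x_0)$ is nondecreasing in $r$, we conclude that
\[\sup_{B_r(x_0)}(u-\varphi)\geq\frac\varepsilon2\min\{r,\delta\}^2\geq2\varepsilon\delta^2\,r^2\qquad\textrm{for all}\quad r\in(0,1/2).\qedhere\]
\end{proof}

\end{document}
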